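\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hyphens]{url}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{conjecture}{Connes' rigidity conjecture}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}

\title[Integer-valued polynomials and Connes' rigidity conjecture]
{Integer-Valued Quadratic Polynomials and Connes' Rigidity Conjecture}
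\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, obtained by OpenAI and by Zhou, that two nonisomorphic ICC groups with Kazhdan's property~(T) can have isomorphic group von Neumann algebras. Our groups are explicit extensions of the same matrix group by $\Z^6$. The isomorphism of their algebras follows from the fact that the functions $e^{2\pi i\,m\cdot x}\mathbf 1_{n+[0,1)^3}$, for $m,n\in\Z^3$, form an orthonormal basis of $L^2(\R^3)$. The groups are told apart by counting their subgroups of index two.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $L(\Gamma)$ of a countably infinite group $\Gamma$ is a factor exactly when $\Gamma$ is ICC, that is, when every conjugacy class other than $\{e\}$ is infinite. Connes discovered in 1980 that property~(T) makes this factor rigid: its fundamental group and its outer automorphism group are then countable \cite{Con80}. He went on to predict that the factor determines the group \cite{Con82}.

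\begin{conjecture}
If $\Gamma$ is an ICC group with property~(T), then any countable group whose von Neumann algebra is isomorphic to $L(\Gamma)$ is itself isomorphic to $\Gamma$.
\end{conjecture}

Groups determined in this way by their von Neumann algebras were found by Ioana--Popa--Vaes \cite{IPV13}, and examples with property~(T) by Chifan--Ioana--Osin--Sun \cite{CIOS23}. The general statement, however, was refuted in 2026 by OpenAI \cite{OpenAI26} and, independently, by Zhou \cite{Zho26}. A third counterexample appears in a manuscript distributed by Anthropic \cite{Ant}. The purpose of this note is to give a simpler proof of the main theorem of \cite{Zho26}, which reads as follows.

\begin{letterthm}\label{thm:main}
There is an explicit pair of countable discrete groups $\Gamma_1,\Gamma_2$ with the following properties:
\begin{enumerate}
\item each $\Gamma_i$ has Kazhdan's property~(T);
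\item each $\Gamma_i$ is ICC;
\item the groups $\Gamma_1$ and $\Gamma_2$ are not isomorphic;
\item the von Neumann algebras $L(\Gamma_1)$ and $L(\Gamma_2)$ are $*$-isomorphic.
\end{enumerate}
\end{letterthm}

The proof rests on one observation (Lemma~\ref{lem:criterion}). If $A$ is an abelian normal subgroup of $\Gamma$, and the regular representation of $A$ extends to $\Gamma$, then
$$
L(\Gamma)\cong L\bigl(A\rtimes(\Gamma/A)\bigr).
$$
We take for $\Gamma$ a group that acts on $L^2(\R^3)$ by integral affine changes of variable and by multiplication with $e^{2\pi ip}$, where $p$ is an integer-valued quadratic polynomial. The translations and the linear polynomials form a subgroup $A\cong\Z^6$, and $L^2(\R^3)$ is its regular representation. So the required extension is there from the start.

\subsection*{Comparison with earlier work}

In \cite{OpenAI26} and \cite{Zho26} the groups are semidirect products whose kernels are infinite abelian torsion groups, and the isomorphism comes from a nonlinear conjugacy between the dual actions. Property~(T) for such groups takes real work. In \cite{Zho26} it is derived from property~(T) for $\SL_3(\mathbb F_2[t])$, a weight bound for Boolean polynomials, and an estimate on invariant spectral measures. Here it follows from property~(T) for $\SL_3(\Z)$ and the triangle inequality. The construction of \cite{OpenAI26} gives an infinite family of groups, which we do not recover.

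The closest work is \cite{Ant}; our description of it is based on its abstract and main statement. It compares $\Z^4\rtimes\Sp_4(\Z)$ with the nonsplit extension whose class is the Bockstein of the theta-characteristic cocycle. The algebras are identified by a measurable gauge transformation on the $4$-torus, constructed from a quadratic refinement of the symplectic form and the carry cocycle of a fundamental domain. We take from \cite{Ant} the idea of comparing a split and a nonsplit extension with free abelian kernel. Moreover, our nonsplit extension is a restriction of the rank six analogue of the one used there (Remark~\ref{rem:theta}).

The gain from passing to this restriction is twofold. First, the group becomes a subgroup of an ordinary semidirect product with an evident unitary representation. No cocycle, quadratic refinement or gauge transformation has to be constructed, and the isomorphism of the algebras requires no computation. Second, the two groups can be arranged to have different numbers of homomorphisms to $\{\pm1\}$, which is seen from a single polynomial identity. In particular, we never have to show that an abstract isomorphism respects the abelian kernels.

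The tools are classical. Lemma~\ref{lem:criterion} is a variant of Fell's absorption principle. It expresses, in terms of representations, the familiar fact that a twisted crossed product depends only on the class of its cocycle (compare \cite{FM77}). The representation on $L^2(\R^3)$ is the elementary part of the Schr\"odinger--Weil representation \cite{Wei64}, and the basis we use is the standard Gabor basis. The use of bounded generation to prove property~(T) follows Shalom \cite{Sha99}. No result of \cite{OpenAI26,Zho26,Ant} enters the proof.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Construction of the groups}\label{sec:construction}

Write $x=(x_1,x_2,x_3)$ for a point of $\R^3$, and $e_1,e_2,e_3$ for the standard basis. Consider the additive group of integer-valued polynomials of degree at most two, modulo the integer constants:
$$
D=\{p\in\R[x_1,x_2,x_3]:\deg p\le2,\ p(\Z^3)\subseteq\Z\}/\Z.
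$$
Evaluating successively at $0$, $e_i$, $e_i+e_j$ and $2e_i$ shows that $D$ is free abelian with basis
$$
x_i,\qquad x_ix_j\quad(i<j),\qquad \tfrac12x_i(x_i-1).
$$
Hence the Hessian $S_p$ of any $p\in D$ is a symmetric integer matrix, and $S_p=0$ exactly when $p$ is one of the linear forms $\ell_m(x)=m\cdot x$, $m\in\Z^3$.

Let $H=\Z^3\rtimes\SL_3(\Z)$ be the group of affine maps $t_bk\colon x\mapsto kx+b$, where $b\in\Z^3$ and $k\in\SL_3(\Z)$. It acts on $D$ by $h\cdot p=p\circ h^{-1}$. Put
$$
G=D\rtimes H,\qquad A=\{a_{m,n}:m,n\in\Z^3\},\quad\text{where }a_{m,n}=(\ell_m,t_n).
$$
We regard $D$ and $H$ as subgroups of $G$.

\begin{lemma}\label{lem:A}
The set $A$ is a normal subgroup of $G$, isomorphic to $\Z^6$ and equal to its own centralizer. For $g=(p,t_bk)\in G$,
\begin{equation}\label{eq:conj}
g\,a_{m,n}\,g^{-1}=a_{m',n'},\qquad
\begin{pmatrix}m'\\ n'\end{pmatrix}
=\begin{pmatrix}k^{-\T}&S_pk\\0&k\end{pmatrix}
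\begin{pmatrix}m\\ n\end{pmatrix},
\end{equation}
where $k^{-\T}$ is the inverse transpose of $k$.
\end{lemma}

\begin{proof}
An integer translation changes $\ell_m$ by an integer constant, so it fixes $\ell_m$ in $D$. Thus $A$ is a subgroup isomorphic to $\Z^6$, and $t_b\in A$ centralizes it. Conjugation by $k$ sends $a_{m,n}$ to $a_{k^{-\T}m,\,kn}$. Conjugation by $p$ sends it to $a_{m+S_pn,\,n}$, because $p(x)-p(x-n)$ equals $(S_pn)\cdot x$ plus the integer $p(0)-p(-n)$. This proves \eqref{eq:conj}. The matrix in \eqref{eq:conj} is the identity only if $k=I$ and $S_p=0$, that is, only if $g\in A$.
\end{proof}

Define a character $\chi\colon A\to\{\pm1\}$ by $\chi(a_{m,n})=(-1)^{m_1}$, and let $\Gamma_2$ be its stabilizer under conjugation by $G$. This subgroup contains $A$, and it has finite index in $G$ because $\Hom(A,\{\pm1\})$ is finite. Formula \eqref{eq:conj} describes it explicitly. Our two groups are
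\begin{equation}\label{eq:groups}
\boxed{\quad
\begin{aligned}
\Gamma_2&=\{(p,t_bk)\in G:\ ke_1\equiv e_1\text{ and }S_pe_1\equiv0\pmod 2\},\\
\Gamma_1&=A\rtimes Q,\qquad\text{where }Q=\Gamma_2/A.
\end{aligned}\quad}
\end{equation}
Both are countable extensions of $Q$ by $A$. They induce the same action of $Q$ on $A$, which is faithful by Lemma~\ref{lem:A}.

\begin{remark}\label{rem:theta}
The matrices in \eqref{eq:conj} lie in $\Sp_6(\Z)$. For a symmetric integer matrix $S$, the polynomial $\frac12x^\T Sx+\xi\cdot x$ is integer-valued exactly when $\xi\in\frac12\diag(S)+\Z^3$. This half-integral shift is the theta characteristic that defines the nonsplit group of \cite{Ant}, evaluated on block triangular matrices. We will not use this remark.
\end{remark}

\section{Isomorphism of the von Neumann algebras}

We write $\lambda$ for the left regular representation of a group. If $A$ is a countable abelian group, the Fourier transform identifies $L(A)$ with $L^\infty(\widehat A)$ acting on $L^2(\widehat A)$. Hence every bounded operator on $\ell^2(A)$ that commutes with $\lambda(A)$ belongs to $L(A)$.

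\begin{lemma}\label{lem:criterion}
Let $\Gamma_2$ be any countable group with an abelian normal subgroup $A$, and put $Q=\Gamma_2/A$ and $\Gamma_1=A\rtimes Q$. Suppose that $\Gamma_2$ has a unitary representation $\pi_2$ on $\ell^2(A)$ whose restriction to $A$ is the regular representation. Then $L(\Gamma_1)\cong L(\Gamma_2)$.
\end{lemma}

\begin{proof}
The group $\Gamma_1$ has such a representation too, namely $\pi_1(a,q)\delta_b=\delta_{a\,q(b)}$. Write $\bar g\in Q$ for the image of $g\in\Gamma_i$, and represent both groups on $\ell^2(A)\otimes\ell^2(Q)$ by
$$
\rho_i(g)=\pi_i(g)\otimes\lambda(\bar g)\qquad(g\in\Gamma_i).
$$
For fixed $g\in\Gamma_i$, the vectors
$$
\rho_i(ga)(\delta_e\otimes\delta_e)=\pi_i(g)\delta_a\otimes\delta_{\bar g}\qquad(a\in A)
$$
form an orthonormal basis of $\ell^2(A)\otimes\delta_{\bar g}$. Letting the coset $gA$ vary, we see that the vectors $\rho_i(g)(\delta_e\otimes\delta_e)$, $g\in\Gamma_i$, form an orthonormal basis of the whole space. So $\rho_i$ is unitarily equivalent to the regular representation of $\Gamma_i$, and
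$$
L(\Gamma_i)\cong M_i:=\rho_i(\Gamma_i)''.
$$

We claim that $M_1=M_2$. Both algebras contain $\rho_i(A)''=L(A)\otimes1$. Let $g_1\in\Gamma_1$ and $g_2\in\Gamma_2$ have the same image $q\in Q$. Each of the unitaries $\pi_i(g_i)$ conjugates $\lambda(a)$ to $\lambda(q(a))$ for all $a\in A$. Therefore $w=\pi_2(g_2)\pi_1(g_1)^*$ commutes with $\lambda(A)$, and so $w$ is a unitary in $L(A)$. Since
$$
\rho_2(g_2)=(w\otimes1)\rho_1(g_1),
$$
each of $M_1$ and $M_2$ contains the generators of the other.
\end{proof}

\begin{proposition}\label{prop:iso}
The groups in \eqref{eq:groups} satisfy $L(\Gamma_1)\cong L(\Gamma_2)$.
\end{proposition}

\begin{proof}
The group $H$ preserves Lebesgue measure, and $e^{2\pi ip}$ depends only on $p$ modulo $\Z$. Hence
$$
\pi(p,h)f=e^{2\pi ip}\,(f\circ h^{-1})
$$
defines a unitary representation of $G=D\rtimes H$ on $L^2(\R^3)$. By Fourier series on each unit cube, the functions
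$$
\pi(a_{m,n})\mathbf 1_{[0,1)^3}=e^{2\pi i\,m\cdot x}\,\mathbf 1_{n+[0,1)^3}\qquad(m,n\in\Z^3)
$$
form an orthonormal basis. This basis identifies $L^2(\R^3)$ with $\ell^2(A)$, and $\pi|_A$ with the regular representation. Apply Lemma~\ref{lem:criterion} with $\pi_2=\pi|_{\Gamma_2}$.
\end{proof}

\section{Property (T)}

We use three textbook facts about countable groups.
\begin{itemize}
\item The group $\SL_3(\Z)$ has property~(T) \cite[Example~1.7.4]{BHV08}.
\item A subgroup of finite index has property~(T) if and only if the ambient group does \cite[Theorem~1.7.1]{BHV08}.
\item A group has property~(T) if and only if all its affine isometric actions on real Hilbert spaces have bounded orbits \cite[Theorem~2.12.4 and Proposition~2.2.9]{BHV08}.
\end{itemize}

Let $D_0\subset D$ consist of the polynomials with integer coefficients. Then $G_0=D_0\rtimes H$ has index $8$ in $G$.

\begin{lemma}\label{lem:G0}
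The group $G_0$ has property~(T).
\end{lemma}

\begin{proof}
Let $G_0$ act by affine isometries on a real Hilbert space, and put $|g|=\lVert g\cdot0\rVert$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$, and $|\cdot|$ is bounded on $\SL_3(\Z)$ by some constant $C$.

Let $s\in G_0$ be one of the nine monomials of degree one or two, or one of the three translations $t_{e_i}$. There are an elementary matrix $u\in\SL_3(\Z)$ and an element $d\in G_0$ such that, in the multiplicative notation of $G_0$,
$$
s^r=u^rd\,u^{-r}d^{-1}\qquad(r\in\Z).
$$
Indeed, if $s$ is a monomial $x_if$, choose a variable $x_j$ that does not occur in it. Take $d=x_jf$, and let $u$ act on polynomials by the substitution $x_j\mapsto x_j+x_i$. If $s=t_{e_i}$, choose $j\ne i$, take $d=t_{e_j}$, and let $u$ send $e_j$ to $e_j+e_i$.

It follows that $|s^r|\le2C+2|d|$ for all $r$. Every element of $G_0$ is a product of one power of each of these twelve elements $s$ and one element of $\SL_3(\Z)$. Thus $|\cdot|$ is bounded on $G_0$.
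\end{proof}

\begin{proposition}\label{prop:T}
Each $\Gamma_i$ has property~(T).
\end{proposition}

\begin{proof}
Both $G_0$ and $\Gamma_2$ have finite index in $G$, so $\Gamma_2$ has property~(T) by Lemma~\ref{lem:G0}. In $G_0$ the subgroup $A$ has the complement $F\rtimes\SL_3(\Z)$, where $F\subset D_0$ is the group of homogeneous quadratic polynomials with integer coefficients. Hence $G_0\cong A\rtimes(G_0/A)$. This group and $\Gamma_1$ both have finite index in $A\rtimes(G/A)$, so $\Gamma_1$ has property~(T) as well.
\end{proof}

\section{The ICC property}

\begin{proposition}\label{prop:icc}
Each $\Gamma_i$ is ICC.
\end{proposition}

\begin{proof}
Let $g\in\Gamma_i\setminus A$. Since $Q$ acts faithfully on $A$, the map $a\mapsto aga^{-1}g^{-1}$ is a nontrivial endomorphism of $A\cong\Z^6$. Its image is infinite, so $g$ has infinitely many conjugates $aga^{-1}$.

Now let $a_{m,n}\ne e$. For $j\ne l$ and $r\in\Z$, the elementary matrix $I+2rE_{jl}$ belongs to $\Gamma_2$. By \eqref{eq:conj}, its image in $Q$ sends $(m,n)$ to
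$$
(m-2rm_je_l,\ n+2rn_le_j).
$$
Choose $j\ne l$ with $m_j\ne0$ or $n_l\ne0$. As $r$ varies, we obtain infinitely many conjugates of $a_{m,n}$ in either group.
\end{proof}

\section{Nonisomorphism of the groups}

The character $\chi$ is $Q$-invariant by the definition of $\Gamma_2$.

\begin{lemma}\label{lem:no-extension}
No homomorphism $\Gamma_2\to\{\pm1\}$ restricts to $\chi$ on $A$.
\end{lemma}

\begin{proof}
Consider
$$
p=\tfrac12(x_2^2-2x_1^2)-\tfrac12x_2\in D,\qquad
k=\begin{pmatrix}1&1&0\\2&1&0\\0&0&-1\end{pmatrix}\in\SL_3(\Z).
$$
Both lie in $\Gamma_2$, since $S_pe_1=-2e_1$ and $ke_1=e_1+2e_2$. The matrix $k$ changes the sign of the Pell form $x_2^2-2x_1^2$:
$$
(2x_1+x_2)^2-2(x_1+x_2)^2=-(x_2^2-2x_1^2).
$$
Consequently
$$
p+p\circ k=-\tfrac12x_2-\tfrac12(2x_1+x_2)=-x_1-x_2,
$$
and this is an element of $A$ on which $\chi$ equals $-1$. On the other hand, $p\circ k=k^{-1}pk$ is conjugate to $p$ in $\Gamma_2$. So any homomorphism $\varepsilon\colon\Gamma_2\to\{\pm1\}$ satisfies $\varepsilon(p+p\circ k)=\varepsilon(p)^2=1$.
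\end{proof}

\begin{proposition}\label{prop:noniso}
We have
$$
|\Hom(\Gamma_2,\{\pm1\})|<|\Hom(\Gamma_1,\{\pm1\})|<\infty.
$$
In particular, $\Gamma_1\not\cong\Gamma_2$.
\end{proposition}

\begin{proof}
For $i=1,2$, restriction to $A$ gives an exact sequence
$$
1\longrightarrow\Hom(Q,\{\pm1\})\longrightarrow\Hom(\Gamma_i,\{\pm1\})
\xrightarrow{\ \res_i\ }\Hom(A,\{\pm1\})^Q.
$$
The two outer groups do not depend on $i$. They are finite because $A$ and $Q$ are finitely generated, the latter being a quotient of a subgroup of finite index in the finitely generated group $G$. The map $\res_1$ is onto, since a $Q$-invariant character $\psi$ extends to $A\rtimes Q$ by $(a,q)\mapsto\psi(a)$. The map $\res_2$ misses $\chi$ by Lemma~\ref{lem:no-extension}.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the countable groups defined in \eqref{eq:groups}. Assertions (1), (2), (3) and (4) are Propositions~\ref{prop:T}, \ref{prop:icc}, \ref{prop:noniso} and~\ref{prop:iso}, respectively.
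\end{proof}

\begin{thebibliography}{OpenAI26}

\bibitem[Ant]{Ant}
\emph{Two non-isomorphic ICC property~(T) groups with isomorphic group von Neumann algebras}, manuscript distributed by Anthropic,
\url{https://www-cdn.anthropic.com/files/4zrzovbb/website/1f7272990efcd274cbf92b6fdc14e3e280f59fdc.pdf}.

\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property~(T)}, New Mathematical Monographs, vol.~11, Cambridge University Press, Cambridge, 2008.

\bibitem[CIOS23]{CIOS23}
I.~Chifan, A.~Ioana, D.~Osin and B.~Sun, \emph{Wreath-like products of groups and their von Neumann algebras I: W$^*$-superrigidity}, Ann. of Math. (2) \textbf{198} (2023), 1261--1303.

\bibitem[Con80]{Con80}
A.~Connes, \emph{A factor of type $\mathrm{II}_1$ with countable fundamental group}, J. Operator Theory \textbf{4} (1980), 151--153.

\bibitem[Con82]{Con82}
A.~Connes, \emph{Classification des facteurs}, Operator algebras and applications, Part~2 (Kingston, Ont., 1980), Proc. Sympos. Pure Math., vol.~38, Amer. Math. Soc., Providence, RI, 1982, 43--109.

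\bibitem[FM77]{FM77}
J.~Feldman and C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem[IPV13]{IPV13}
A.~Ioana, S.~Popa and S.~Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. (2) \textbf{178} (2013), 231--286.

\bibitem[OpenAI26]{OpenAI26}
OpenAI, \emph{A counterexample to Connes's rigidity conjecture}, Chapter~4 of \emph{Ten advances in mathematics and theoretical computer science}, August 2026,
\url{https://cdn.openai.com/pdf/ten-proofs-oai.pdf}.

\bibitem[Sha99]{Sha99}
Y.~Shalom, \emph{Bounded generation and Kazhdan's property~(T)}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{90} (1999), 145--168.

\bibitem[Wei64]{Wei64}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Zho26]{Zho26}
S.~Zhou, \emph{ICC property~(T) groups without W$^*$-superrigidity}, preprint, 2026, arXiv:2608.02327.

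\end{thebibliography}

\end{document}
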